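\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\bn}{\mathbb{B}^{N}}
\newcommand{\Hl}{\mathcal{H}_{\lambda}}
\newcommand{\hu}{\hat u}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Nondegeneracy in the hyperbolic space]{The optimal range for uniqueness and nondegeneracy of positive solutions of a semilinear elliptic problem in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that positive finite energy solutions of $-\De_{\bn}u-\la u=u^p$ are unique and nondegenerate up to isometries for all $N\ge2$, all $\la\le(N-1)^2/4$ and all subcritical or critical $p$. This settles the case $N=2$, $\la>2(p+1)/(p+3)^2$, left open by Mancini--Sandeep and by Ganguly--Sandeep. In geodesic balls we need no condition on $\la$. We also show that the range of $p$ is optimal. For $N\ge4$, finite energy solutions exist for an interval of supercritical exponents, and each exponent in this interval admits a solution with an $(N+1)$-dimensional kernel.
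\end{abstract}

\maketitle

\section{Introduction}

This article concerns the problem
\begin{equation}\label{main}
-\De_{\bn}U-\la U=U^p,\qquad U>0,\qquad U\in\Hl,
\end{equation}
where $\bn$ is the disc model of the hyperbolic space, $N\ge2$, $1<p<\infty$, and $\la\le\rho^2$ with $\rho=\frac{N-1}2$. The energy space $\Hl$ is the completion of $C_c^\infty(\bn)$ in the norm
\[
\|U\|_\la^2=\int_{\bn}\left(|\nabla_{\bn}U|^2-\la U^2\right)dv_{\bn}.
\]
It equals $H^1(\bn)$ if $\la<\rho^2$. Put $p_S=\frac{N+2}{N-2}$ for $N\ge3$ and $p_S=\infty$ for $N=2$. Solutions are of class $C^2$, and for $p>p_S$ we require them to be bounded. We ask whether $U$ is unique, and what is the kernel of
\[
L(\Phi)=-\De_{\bn}\Phi-\la\Phi-pU^{p-1}\Phi,\qquad\Phi\in\Hl.
\]

Mancini and Sandeep \cite{MS} proved that \eqref{main} is solvable for every $\la\le\rho^2$ if $p<p_S$. For $p=p_S$ they proved that it is solvable exactly when $N\ge4$ and $\frac{N(N-2)}4<\la\le\rho^2$. They obtained uniqueness up to isometries for $p\le p_S$, provided that
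\begin{equation}\label{old}
N\ge3,\qquad\text{or}\qquad N=2\ \text{ and }\ \la\le\frac{2(p+1)}{(p+3)^2}.
\end{equation}
In the same range, with strict inequality in \eqref{old}, Ganguly and Sandeep \cite{GS} showed that $\ker L$ is spanned by the $N$ functions coming from the hyperbolic translations. (The endpoint $\la=\rho^2$ is covered there by a remark.) Their theorem underlies the stability results of \cite{BGKM}.

The restriction in dimension two excludes the Poincar\'e--Sobolev case $\la=\frac14$ for every $p$, and it excludes any given $\la>0$ once $p$ is large. To our knowledge it has not been removed. For instance, it is the reason why the recent paper \cite{GG} leaves out $N=2$, while the uniqueness results of \cite{B} concern $\la<0$. Our first theorem removes it.

\begin{thm}\label{T1}
Let $N\ge2$, $1<p\le p_S$ and $\la\le\rho^2$. Then \eqref{main} has at most one solution up to isometries. If $U$ is the solution which is radial about the origin, then the functions
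\[
\Phi_i=(1+|x|^2)\frac{\partial U}{\partial x_i}-2x_i\sum_{j=1}^Nx_j\frac{\partial U}{\partial x_j},\qquad i=1,\dots,N,
\]
form a basis of $\ker L$.
\end{thm}

Next let $B_R$ be the geodesic ball of radius $R$ about the origin, with first Dirichlet eigenvalue $\Lambda_R>\rho^2$, and consider
\begin{equation}\label{ball}
-\De_{\bn}U-\la U=U^p,\quad U>0\ \text{ in }B_R,\qquad U=0\ \text{ on }\partial B_R,\qquad U\in C^2(\overline{B_R}).
\end{equation}
We write $\tilde L$ for the linearized operator on $H^1_0(B_R)$. Uniqueness for this problem was studied in \cite{ST,MS}. Nondegeneracy was proved in \cite{GS} under the same assumptions as in $\bn$. These leave out $\rho^2<\la<\Lambda_R$ in every dimension, and in particular the whole critical problem in dimension three.

\begin{thm}\label{T2}
Let $N\ge2$, $1<p\le p_S$, $R>0$ and $\la\in\mathbb R$. Then \eqref{ball} has at most one solution, and $\ker\tilde L=\{0\}$ at that solution.
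\end{thm}

There are no positive solutions in $\bn$ for $\la>\rho^2$ \cite{MS}, so the only real hypothesis left is $p\le p_S$. Radial solutions with $p>p_S$ were studied in \cite{BGGV,BK,HJZ}, but we know of no earlier existence result in the energy space. It turns out that the conclusion of Theorem \ref{T1} fails for every supercritical exponent for which it is not vacuous.

\begin{thm}\label{T3}
If $N=3$ and $p>p_S$, then \eqref{main} has no solution. If $N\ge4$, there exist $p_N\in\left(p_S,\frac{N+1}{N-3}\right)$ and an increasing homeomorphism
\[
\la_*:(p_S,p_N]\longrightarrow\left(\tfrac{N(N-2)}4,\rho^2\right]
\]
such that the following holds for $p>p_S$.
\begin{itemize}
\item[(i)] If $p>p_N$, or if $p\le p_N$ and $\la<\la_*(p)$, then \eqref{main} has no solution.
\item[(ii)] If $p\le p_N$ and $\la=\la_*(p)$, then \eqref{main} has a solution, and $\dim\ker L=N+1$ at every solution.
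\item[(iii)] If $p<p_N$ and $\la_*(p)<\la\le\rho^2$, then \eqref{main} has at least two solutions which are not related by an isometry.
\end{itemize}
\end{thm}

Let $p_{JL}$ be the Joseph--Lundgren exponent: $p_{JL}=\infty$ for $3\le N\le10$, and $p_{JL}=1+4/(N-4-2\sqrt{N-1})$ for $N\ge11$. In Euclidean balls the solution branch has turning points when $p_S<p<p_{JL}$ (see \cite{BuN,GW}). Here we have the following counterpart.

\begin{thm}\label{T4}
Let $N\ge3$, $p_S<p<p_{JL}$ and $R>0$. There exists $\la_*\in(0,\Lambda_R)$ such that \eqref{ball} is solvable if and only if $\la_*\le\la<\Lambda_R$. For $\la=\la_*$ we have $\dim\ker\tilde L=1$ at every solution.
\end{thm}

Like \cite{MS,GS}, we work with the auxiliary energy of Kwong and Li \cite{KL}. In the missing two dimensional range this energy blows up at both ends and lacks the monotonicity used in those papers. However, in exactly that range it is a sum of nonnegative terms, and nonnegativity is all that the comparison argument of Shioji and Watanabe \cite{SW1,SW2} requires. A linearized form of their argument gives radial nondegeneracy directly, without the perturbed problem used in \cite{GS}.

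\begin{rem}
For $N\ge3$, Theorem \ref{T1} is due to \cite{MS,GS}, and Theorem \ref{T2} is within reach of the methods of \cite{KL,SW2}. We include these cases because one proof covers all dimensions. In the new range we also obtain an explicit radial spectral gap, see Theorem \ref{radial}. We do not determine the value of $p_N$ or the exact number of solutions in (iii), and we do not treat balls with $N\ge11$ and $p\ge p_{JL}$.
\end{rem}

\section{Notations and Preliminaries}

We use the geodesic distance $t$ from the origin, so that $|x|=\tanh\frac t2$, and we put
\[
s=\sinh t,\qquad S=s^{N-1},\qquad H=(N-1)\coth t,\qquad\ka=\sqrt{\rho^2-\la}\quad(\la\le\rho^2).
\]
Problem \eqref{main} is referred to as the case $R=\infty$. The notation $f\asymp g$ means that $f/g$ lies between two positive constants for large $t$.

\medskip\noindent{\bf Symmetry.}
We recall the Poincar\'e--Sobolev inequality \cite{MS}: $\|U\|_{L^{r+1}}\le C\|U\|_\la$ for $1<r<p_S$ and $\la\le\rho^2$.

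\begin{lem}\label{sym}
Solutions of \eqref{ball} are radial. Solutions of \eqref{main} are radial about some point.
\end{lem}

\begin{proof}
For balls see \cite{KP}, and for \eqref{main} with $p\le p_S$ see \cite[Theorem 2.1]{MS}. For $p>p_S$ the moving plane argument of \cite{ADG,MS} applies as follows.

Fix $1<r<p_S$ and a geodesic. Let $\Sigma_\tau$, $\tau\in\mathbb R$, be the increasing family of half spaces bounded by the hyperplanes orthogonal to it, and let $\sigma_\tau$ be the corresponding reflections. Test the equations for $U$ and $U\circ\sigma_\tau$ with $w_\tau=(U-U\circ\sigma_\tau)^+1_{\Sigma_\tau}\in\Hl$. Since $U$ is bounded,
\[
\|w_\tau\|_\la^2\le p\int U^{p-1}w_\tau^2\le C\Big(\int_{\{w_\tau>0\}}U^{r+1}\Big)^{\frac{r-1}{r+1}}\|w_\tau\|_\la^2 .
\]
Hence $w_\tau=0$ for $\tau$ near $-\infty$. Let $\tau_0$ be maximal with $w_\tau=0$ for all $\tau\le\tau_0$. It is finite, because $w_\tau=0$ forces $\Sigma_\tau$ to carry at most half of $\int U^{r+1}$. If $U\not\equiv U\circ\sigma_{\tau_0}$, the strong maximum principle gives $U<U\circ\sigma_{\tau_0}$ in $\Sigma_{\tau_0}$. Then $1_{\{w_\tau>0\}}\to0$ a.e.\ as $\tau\downarrow\tau_0$, and the estimate contradicts maximality.

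So every geodesic is orthogonal to a hyperplane of symmetry. The group of isometries preserving $U$ has bounded orbits, since $U\in L^{r+1}$, and therefore fixes a point $x_0$. Using the geodesics through $x_0$, we see that $U$ is symmetric in every hyperplane through $x_0$.
\end{proof}

\noindent{\bf Behaviour at infinity.}
Let $\la\le\rho^2$ and consider
\begin{equation}\label{lin}
f''+Hf'+(\la+V)f=0,\qquad V=O(e^{-\varepsilon t})\ \text{ for some }\varepsilon>0.
\end{equation}
The function $z=s^\rho f$ solves
\begin{equation}\label{zeq}
z''=\left(\ka^2+\rho(\rho-1)s^{-2}-V\right)z.
\end{equation}
By standard asymptotic integration \cite[Chapter XI]{Ha}, \eqref{zeq} has a solution $z_-$ such that $e^{\ka t}z_-\to1$ and $(e^{\ka t}z_-)'$ decays exponentially. It has a second solution asymptotic to $e^{\ka t}$ if $\ka>0$, and to $t$ if $\ka=0$. We call $f$ \emph{fast} if it solves an equation of the form \eqref{lin} and $z$ is a multiple of $z_-$. For nonzero fast functions $f,g$, possibly with different potentials, we have as $t\to\infty$
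\begin{equation}\label{fast}
|f|\asymp e^{-(\rho+\ka)t},\qquad f'/f\to-(\rho+\ka),\qquad S(f'g-fg')\to0 .
\end{equation}

Let $\ph$ be the spherical function, that is, the regular solution of $\ph''+H\ph'+\la\ph=0$ with $\ph(0)=1$. It is well known that $\ph>0$ for $\la\le\rho^2$, with $\ph\asymp e^{(\ka-\rho)t}$ if $\ka>0$ and $\ph\asymp te^{-\rho t}$ if $\ka=0$. Thus a solution of \eqref{lin} is fast if and only if $f/\ph\to0$.

\begin{lem}\label{energy}
Let $Y$ be a spherical harmonic with $\|Y\|_{L^2(\mathbb S^{N-1})}=1$. If $\Phi\in\Hl$, then $f(t)=\int_{\mathbb S^{N-1}}\Phi(t,\cdot)Y$ satisfies $f=o(\ph)$ and $f=O(t^{1/2}e^{-\rho t})$. Conversely, if $f$ is fast and $fY\in C^1(\bn)$, then $fY\in\Hl$.
\end{lem}

\begin{proof}
For test functions, $\|\Phi\|_\la^2=\int\ph^2|\nabla_{\bn}(\Phi/\ph)|^2dv_{\bn}$. The Cauchy--Schwarz inequality gives
\[
\frac{f(t)^2}{\ph(t)^2}\le\|\Phi\|_\la^2\int_t^\infty\frac{d\tau}{S\ph^2}.
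\]
This extends to $\Hl$ by density and proves the first assertion. The converse is clear for $\ka>0$. For $\ka=0$, $z$ is bounded and $z'$ decays exponentially. Hence, if $\eta$ is a cut-off function equal to $1$ near $0$, then $\|(\eta(t/j)-\eta(t/k))fY\|_\la^2\le C/\min(j,k)$, and the converse follows.
\end{proof}

Consequently, up to isometries, the solutions of \eqref{main} and \eqref{ball} are exactly the solutions of
\begin{equation}\label{ode}
u''+Hu'+\la u+u^p=0,\qquad u'(0)=0,\qquad u>0\ \text{ on }[0,R)
\end{equation}
which satisfy the boundary condition
\begin{equation}\label{bc}
u(R)=0\ \text{ if }R<\infty,\qquad u\text{ is fast if }R=\infty.
\end{equation}
We call such a function $u$ a \emph{profile}.

\begin{lem}\label{decr}
Every profile satisfies $u'<0$ on $(0,R)$, and $u'(R)<0$ if $R<\infty$.
\end{lem}

\begin{proof}
The function $\frac12u'^2+\frac\la2u^2+\frac1{p+1}u^{p+1}$ is nonincreasing and has a nonnegative limit at $R$. So $\la+u^{p-1}>0$ at every critical point in $[0,R)$. All critical points, including $0$, are therefore strict local maxima, and $0$ is the only one. If $R<\infty$, then $u'(R)\ne0$ by uniqueness for the Cauchy problem.
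\end{proof}

\section{Radial Nondegeneracy and Uniqueness}

The two results of this section hold for $0<R\le\infty$ and $1<p\le p_S$. Put
\[
\la_0(p)=\frac{2(N-1)^2(p+1)}{(p+3)^2}.
\]
For $N=2$ this is the threshold in \eqref{old}.

\begin{thm}\label{radial}
Let $u$ be a profile, and let $\psi$ satisfy the boundary condition \eqref{bc} and
\[
\psi''+H\psi'+(\la+\mu u^{p-1})\psi=0,\qquad\psi'(0)=0.
\]
If $1<\mu\le p$, then $\psi=0$. If $N=2$ and $\la\ge\la_0(p)$, the same holds for $1<\mu\le p+2$.
\end{thm}

\begin{thm}\label{uniq}
There is at most one profile.
\end{thm}

We first introduce the auxiliary energy of \cite{KL,MS}, for arbitrary $p>1$. Let
\[
\alpha=\frac{2(N-1)}{p+3},\qquad\beta=\alpha(p-1)=4(\rho-\alpha),\qquad\hu=s^\alpha u,
\]
\[
G=As^\beta+Ds^{\beta-2},\qquad A=\la-\la_0(p),\qquad D=\alpha(\alpha+2-N).
\]
Note that $A=\frac{\beta^2}{16}-\ka^2$ when $\la\le\rho^2$. Equation \eqref{ode} becomes
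\begin{equation}\label{hat}
s^{\beta/2}(s^{\beta/2}\hu')'+G\hu+\hu^p=0.
\end{equation}
Define
\begin{align}
J=J_u&=\frac12s^\beta\hu'^2+\frac12G\hu^2+\frac{\hu^{p+1}}{p+1}\label{J1}\\
&=s^{\alpha(p+1)}u^2\left[\frac12\Big(\frac{u'}u+\alpha\coth t\Big)^2+\frac A2+\frac D{2s^2}+\frac{u^{p-1}}{p+1}\right].\label{J2}
\end{align}
By \eqref{hat},
\begin{equation}\label{dJ}
J'=\frac12G'\hu^2=\frac12s^{\beta-3}\cosh t\,\left[A\beta s^2+D(\beta-2)\right]\hu^2 .
\end{equation}

\begin{lem}\label{Jpos}
Let $u$ be a profile. Then $J>0$ near $R$. If $p\le p_S$, then $J\ge0$ on $(0,R)$. If $p>p_S$, then necessarily $\la>\la_0(p)$.
\end{lem}

\begin{proof}
If $R<\infty$, then $J(R)>0$ because $u'(R)\ne0$. If $R=\infty$, then by \eqref{fast} the bracket in \eqref{J2} tends to
\[
\frac12\Big(\ka+\frac\beta4\Big)^2+\frac12\Big(\frac{\beta^2}{16}-\ka^2\Big)=\frac\beta4\Big(\ka+\frac\beta4\Big)>0.
\]

Let $N=2$, so that $D=\alpha^2>0$ and $\beta<2$. If $A\ge0$, then $G>0$, and $J>0$ by \eqref{J1}. If $A<0$, then $J$ is decreasing by \eqref{dJ}, and again $J>0$.

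Let $N\ge3$. Then $\alpha<\rho\le N-2$, so $D<0$. Moreover $\alpha(p+1)>2$, so $J(0^+)=0$. If $p\le p_S$, then $\beta\le2$. By \eqref{dJ}, $J$ is first nondecreasing and then nonincreasing, where either phase may be absent. As $J>0$ near $R$, we get $J\ge0$. If $p>p_S$, then $\beta>2$, and $A\le0$ would give $J<0$ on $(0,R)$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{radial} and \ref{uniq}.}
We argue by contradiction, treating both theorems at once. In the \emph{linear case}, $\psi\ne0$; we may assume $\psi(0)>0$, and we put $w=\psi/u$. In the \emph{nonlinear case}, $u$ and $u_2$ are profiles with $u_2(0)>u(0)$, and we put $w=u_2/u$. Then
\begin{equation}\label{weq}
(Su^2w')'=-Su^{p+1}g(w),\qquad w'(0)=0,\qquad g(w(0))>0,
\end{equation}
where $g(w)=(\mu-1)w$ and $g(w)=w^p-w$ respectively.

\medskip\noindent{\bf Step 1.} \emph{A monotonicity formula.}
In the nonlinear case we follow \cite{SW1} and set
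\[
X=J_{u_2}-w^2J_u=s^\beta\hu\hu'ww'+\frac12s^\beta\hu^2w'^2+\frac{w^{p+1}-w^2}{p+1}\,\hu^{p+1}.
\]
By \eqref{dJ}, $X'=-2wJ_uw'$. In the linear case we set
\[
X=s^\beta\hu\hu'w'+\frac{\mu-1}{p+1}\,\hu^{p+1}w.
\]
Let a dot denote $s^{\beta/2}\frac d{dt}$. Then \eqref{weq} reads $(\hu^2\dot w)^{\textstyle\cdot}=-(\mu-1)\hu^{p+1}w$. Together with \eqref{hat} this gives
\[
\dot X=\Big(\hu\ddot{\hu}-\dot{\hu}^2+\frac{\mu-1}{p+1}\hu^{p+1}\Big)\dot w=-\Big(2J_u+\frac{p-\mu}{p+1}\hu^{p+1}\Big)\dot w .
\]
The last bracket is at least $2J_u$ if $\mu\le p$. It is at least $G\hu^2>0$ if $N=2$, $\la\ge\la_0(p)$ and $\mu\le p+2$. By Lemma \ref{Jpos}, in all cases
\begin{equation}\label{dX}
X'=-Mw',\qquad M\ge0\ \text{ on }(0,R),\qquad M>0\ \text{ near }R.
\end{equation}
Since $w'=O(t)$, we have $X=O(t^{\alpha(p+1)})$ as $t\to0$. So $X(0^+)=0$, even when $J_u(0^+)=\infty$.

\medskip\noindent{\bf Step 2.} \emph{We have $w'<0$ on $(0,R)$, and $\lim_{t\to R}X>0$.}
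By \eqref{weq}, $w'<0$ for small $t>0$. Suppose that $t_0\in(0,R)$ is the first zero of $w'$. Then $X(t_0)\ge0$ by \eqref{dX}. On the other hand $\int_0^{t_0}Su^{p+1}g(w)\,dt=0$, and $w$ decreases on $[0,t_0]$. Hence $w(t_0)<0$ in the linear case, and $0<w(t_0)<1$ in the nonlinear case. As $w'(t_0)=0$, the definition of $X$ gives $X(t_0)<0$, which is impossible. So $w'<0$ on $(0,R)$, and \eqref{dX} gives the second claim.

\medskip\noindent{\bf Step 3.} \emph{We have $\lim_{t\to R}X=0$.}
If $R<\infty$, then $w$ is a quotient of two $C^2$ functions vanishing at $R$, and $u'(R)\ne0$. So $w\in C^1[0,R]$ and $X(R)=0$. If $R=\infty$, then by \eqref{fast} $w$ is bounded and $Su^2w'\to0$. Also $Su^{p+1}\asymp e^{-\gamma t}$ for some $\gamma>0$. Therefore
\[
Su^2w'=\int_t^\infty Su^{p+1}g(w)\,d\tau=O(Su^{p+1}),
\]
that is, $w'=O(u^{p-1})$. Since $\hu'=O(\hu)$ and $s^\beta u^{p-1}=\hu^{p-1}$, we get $X=O(\hu^{p+1})$. This tends to $0$ because $\alpha<\rho$.

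Steps 2 and 3 contradict each other. \qed

\section{Proof of Theorems \ref{T1} and \ref{T2}}

The nonradial part of the kernel was found in \cite{GS} by reflections. We need it for all $p>1$, and we use the usual separation of variables.

\begin{lem}\label{nonradial}
Let $p>1$ and let $u$ be a profile. If $R=\infty$, then $\ker L$ is the direct sum of its radial part and the $N$-dimensional space spanned by $\Phi_1,\dots,\Phi_N$. If $R<\infty$, every element of $\ker\tilde L$ is radial. In both cases the radial part has dimension at most one.
\end{lem}

\begin{proof}
Let $\Phi$ be in the kernel, and let $f$ be its component along a spherical harmonic of degree $\ell$. Then $f$ is regular at $0$, and
\begin{equation}\label{sector}
f''+Hf'+\left(\la+pu^{p-1}-\ell(\ell+N-2)s^{-2}\right)f=0.
\end{equation}
It satisfies \eqref{bc}; for $R=\infty$ this follows from Lemma \ref{energy}. The regular solutions of \eqref{sector} form a one dimensional space and behave like multiples of $t^\ell$ at $0$. For $\ell=0$ this gives the last assertion.

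Differentiating \eqref{ode}, we see that $g=-u'>0$ solves \eqref{sector} with $\ell=1$. So for $\ell=1$, $f$ is a multiple of $g$. If $R<\infty$, this forces $f=0$, because $g(R)>0$. If $R=\infty$, then $g$ is fast and $\Phi_i=-2g(t)x_i/|x|$. Hence the $\Phi_i$ are linearly independent elements of $\ker L$, and they span its part of degree one.

Let $\ell\ge2$, and suppose that $f>0$ for small $t>0$. We have
\[
\big(S(f'g-fg')\big)'=(\ell-1)(\ell+N-1)\,s^{-2}Sfg.
\]
Thus $f/g$ increases as long as $f>0$. It follows that $f>0$ on $(0,R)$, and that $S(f'g-fg')$ is positive and increasing. This contradicts $f(R)=0$ if $R<\infty$, and \eqref{fast} if $R=\infty$. So $f=0$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{T1} and \ref{T2}.}
By Lemmas \ref{sym} and \ref{energy}, every solution is given by a profile, up to an isometry. The profile is unique by Theorem \ref{uniq}. A radial element of the kernel satisfies \eqref{bc}, so it vanishes by Theorem \ref{radial} with $\mu=p$. Lemma \ref{nonradial} completes the proof. \qed

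\section{Supercritical problems}

In this section $N\ge3$. We begin with an upper bound for the exponent.

\begin{prop}\label{nonex}
If \eqref{main} has a solution, then $p<5$ for $N=3$, and $p<\frac{N+1}{N-3}$ for $N\ge4$.
\end{prop}

\begin{proof}
Let $u$ be the profile and $z=s^\rho u$. Then $z''=Qz-Kz^p$, where $Q=\ka^2+\rho(\rho-1)s^{-2}$ and $K=s^{-\rho(p-1)}$. The function $F=\frac12z'^2-\frac12Qz^2+\frac1{p+1}Kz^{p+1}$ decays exponentially, and
\begin{equation}\label{dF}
F'=\rho\coth t\,\Big((\rho-1)\frac{z^2}{s^2}-\frac{p-1}{p+1}Kz^{p+1}\Big).
\end{equation}

If $N=3$, then $\rho=1$, and $tF-\frac12zz'$ vanishes at $0$ and at $\infty$. Its derivative is
\[
-\ka^2z^2+\Big(\frac{p+3}2-(p-1)\,t\coth t\Big)\frac{Kz^{p+1}}{p+1},
\]
which is negative if $p\ge5$. So $p<5$.

Let $N\ge4$. Near $0$ we have $z=O(t^\rho)$ and $z'=O(t^{\rho-1})$ with $\rho\ge\frac32$. Hence the following integrals over $(0,\infty)$ converge, and no boundary terms appear. Write $d\omega=\coth t\,dt$. Integrating \eqref{dF}, and testing the equation with $z\coth t$, we obtain
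\[
(\rho-1)\frac{p+1}{p-1}\int\frac{z^2}{s^2}\,d\omega=\int Kz^{p+1}d\omega=\int\Big(z'^2+Qz^2-\frac{z^2}{s^2}\Big)d\omega .
\]
Another integration by parts shows that
\[
\int\Big(z'^2-\frac{z^2}{s^2}\Big)d\omega=\int\Big(z'-\frac z{s\cosh t}\Big)^2d\omega+\int\frac{z^2}{s\cosh t}\,dt>0.
\]
As $Q\ge\rho(\rho-1)s^{-2}$, we conclude that $\frac{p+1}{p-1}>\rho$. This means $p<\frac{N+1}{N-3}$.
\end{proof}

\noindent{\bf The shooting function.}
Let $I=(0,\Lambda_R)$ if $R<\infty$, and $I=(0,\rho^2]$ if $R=\infty$. For $p>p_S$ there is no solution with $\la\notin I$. This follows from Lemma \ref{Jpos} and, in a ball, from testing with the first eigenfunction. For $a>0$, $p>1$ and $\la\in I$, let $u=u_a$ solve
\[
u''+Hu'+\la u+(u^+)^p=0,\qquad u(0)=a,\quad u'(0)=0.
\]
Put $m=S\ph^2$ and $v=v_a=u/\ph$. Then $(mv')'=-m\ph^{p-1}(v^+)^p$. So $v$ is strictly decreasing, and
\begin{equation}\label{volt}
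v(t)=a-\int_0^tk(t,\tau)\,v^+(\tau)^p\,d\tau,\qquad k(t,\tau)=\ph(\tau)^{p-1}\int_\tau^t\frac{m(\tau)}{m(\sigma)}\,d\sigma .
\end{equation}

If $R=\infty$, we need bounds on $k$. By \eqref{zeq}, $z=\sqrt m$ satisfies $z''\ge\ka^2z$ and $z(0)=0$. Hence
\[
m(\tau)/m(\sigma)\le\min\{\tau^2/\sigma^2,\ e^{-2\ka(\sigma-\tau)}\}\qquad(\tau\le\sigma).
\]
Also $\big(m(\partial_\la\log\ph)'\big)'=-m$, so $-t^2/2\le\partial_\la\log\ph\le0$. In particular $\ph$ decays exponentially, locally uniformly in $\la\in I$. It follows that $k(t,\tau)\le\tau\ph(\tau)^{p-1}$. Thus $k$ and $\partial_pk$ are dominated by an integrable function of $\tau$, locally uniformly in $(p,\la)$. The same is true of $\partial_\la k$ for $\la<\rho^2$.

We may therefore treat \eqref{volt} as a Volterra equation in $C[0,R]$, with $[0,\infty]$ compactified. Its solution $v$, and with it
\[
c(a,p,\la):=v(R),
\]
depends continuously on $(a,p,\la)$. The dependence is $C^1$ in $(a,p)$. It is $C^1$ in all three variables except when $R=\infty$ and $\la=\rho^2$.

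The function $u_a$ is a profile if and only if $c=0$. In that case $\psi=\partial_au$ is the regular radial solution of the linearized equation, and it belongs to the kernel if and only if $\partial_ac=0$. By \eqref{volt}, $c>0$ for small $a$, locally uniformly in $(p,\la)$. So if $c(\cdot,p,\la)$ has a zero, it has a first one.

The next lemma is a form of the principle that neighbouring equilibria of a one dimensional problem have neighbouring Morse indices (cf.\ \cite{FR}).

\begin{lem}\label{first}
At the first zero $a_1$ of $c(\cdot,p,\la)$, the function $\psi$ has at most one zero in $(0,R)$.
\end{lem}

\begin{proof}
For $0<a<a_1$, the function $d=v_{a_1}-v_a$ solves $(md')'+m\ph^{p-1}qd=0$ with $0\le q\le pa_1^{p-1}$. Its zeros are simple, and $d(0)>0>d(R)$. So the number of its zeros does not depend on $a$.

Fix $T<R$ with $pa_1^{p-1}\int_T^Rk(R,\tau)\,d\tau<1$. Suppose that $d$ has zeros $t_1<t_2$ in $[T,R)$, and let $t_0$ maximize $|d|$ on $[t_1,t_2]$. Then $d(t_0)=\int_{t_0}^{t_2}k(t_2,\tau)q(\tau)d(\tau)\,d\tau$, which contradicts the choice of $T$. For $a<v_{a_1}(T)$ there is no zero in $[0,T]$. Hence $d$ has exactly one zero, for every $a<a_1$.

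Finally, $d/(a_1-a)\to\psi/\ph$ as $a\uparrow a_1$, and the zeros of $\psi$ are simple. The lemma follows.
\end{proof}

\begin{lem}\label{trans}
Suppose that $c=\partial_ac=0$ at $(a,p,\la)$, and that $\psi$ has at most one zero in $(0,R)$. Then $\partial_pc>0$. If $R<\infty$ or $\la<\rho^2$, then also $\partial_\la c<0$.
\end{lem}

\begin{proof}
Integrating $(S(u'\psi-u\psi'))'=(p-1)Su^p\psi$ gives $\int_0^RSu^p\psi\,dt=0$. So $\psi$ changes sign exactly once, from positive to negative, say at $t_0$.

Let $(\chi,h)$ be either $(\partial_pu,\ \log u)$ or $(-\partial_\la u,\ -u^{1-p})$. Then $h$ is strictly decreasing by Lemma \ref{decr}, and
\[
\chi''+H\chi'+(\la+pu^{p-1})\chi=-u^ph.
\]
Therefore
\[
\lim_{t\to R}S(\chi\psi'-\chi'\psi)=\int_0^RSu^p\psi\,\big(h-h(t_0)\big)\,dt=:\gamma\in(0,\infty).
\]
If $R<\infty$, then $\psi(R)=0<\psi'(R)$, and so $\chi(R)>0$. If $R=\infty$, then $(\chi/\psi)'\sim-\gamma/(S\psi^2)$. Since $\psi$ is fast and eventually negative, integration gives $\chi\asymp\ph$.

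In both cases the limit of $\chi/\ph$ at $R$ is positive. For the first choice of $\chi$ this limit is $\partial_pc$. For the second it is $-\partial_\la c$, because $v\,\partial_\la\log\ph\to0$ at $R$.
\end{proof}

From now on $(p,\la)$ ranges over $\cP=(p_S,p_{JL})\times I$. We put
\[
b=\frac2{p-1},\qquad y_0=\big(b(N-2-b)\big)^{\frac1{p-1}}.
\]

\begin{lem}\label{osc}
As $a\to\infty$, the numbers of zeros of $\psi$ and of $s^bu-y_0$ in $(0,R)$ tend to infinity, locally uniformly on $\cP$.
\end{lem}

\begin{proof}
Let $W$ be the radial solution of $-\De W=W^p$ in $\mathbb R^N$ with $W(0)=1$. For $p_S<p<p_{JL}$, $W$ is positive and $r^bW(r)-y_0$ changes sign infinitely often \cite{JL}. Hence so does $(r^bW)'$. Along any sequence with $a\to\infty$ and with parameters converging in $\cP$, continuous dependence gives
\[
a^{-1}u(a^{-1/b}r)\to W(r),\qquad\psi(a^{-1/b}r)\to W+b^{-1}rW'=b^{-1}r^{1-b}(r^bW)',
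\]
locally uniformly in $r$. The lemma follows.
\end{proof}

Let $\cE$ be the set of $(p,\la)\in\cP$ for which $c(\cdot,p,\la)$ has a zero, that is, for which the problem is solvable. Let $\cN$ be the set for which $c(\cdot,p,\la)$ takes a negative value. Then $\cN$ is open in $\cP$, and $\cN\subset\cE$.

\begin{prop}\label{mono}
The set $\cE$ is closed in $\cP$. If $(p,\la)\in\cE$, then every other point $(p',\la')\in\cP$ with $p'\le p$ and $\la'\ge\la$ belongs to $\cN$.
\end{prop}

\begin{proof}
By Lemmas \ref{first} and \ref{osc}, the first zero of $c$ stays in a compact subset of $(0,\infty)$ when the parameters stay in a compact subset of $\cP$. So $\cE$ is closed.

Consider a segment $P_\theta$, $0\le\theta\le1$, in $\cP$ with $P_0\in\cE$. Assume that along it either $p$ decreases and $\la$ is fixed, or $\la$ increases and $p$ is fixed. In the second case assume also that $\la<\rho^2$ throughout, if $R=\infty$. We claim that $P_1\in\cN$.

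If $P_\theta\in\cE$ and $\theta<1$, then Lemmas \ref{first} and \ref{trans} show that $\partial_ac\ne0$ or $\partial_\theta c<0$ at the first zero. In either case $P_{\theta'}\in\cN$ for all $\theta'$ slightly larger than $\theta$. As $\cE$ is closed, the whole segment lies in $\cE$.

Suppose that $P_1\notin\cN$, so that $c(\cdot,P_1)\ge0$. Choose $\theta_j\uparrow1$ such that the first zeros $a_j$ of $c(\cdot,P_{\theta_j})$ converge to some $\bar a$. At $(\bar a,P_1)$ we have $c=\partial_ac=0$. The function $\psi$ has at most one zero there, since simple zeros persist under perturbation. By Lemma \ref{trans}, $\partial_\theta c<0$ near this point. Hence $c(a_j,P_1)<0$ for large $j$, a contradiction. The claim follows.

It remains to show, for $R=\infty$, that $(p,\la)\in\cE$ with $\la<\rho^2$ implies $(p,\rho^2)\in\cN$. Take $\la<\la'<\rho^2$. By the claim, and since $\cN$ is open, $(\tilde p,\la')\in\cN$ for some $\tilde p>p$. By the claim, and since $\cE$ is closed, $(\tilde p,\rho^2)\in\cE$. Decreasing the exponent from $\tilde p$ to $p$ gives $(p,\rho^2)\in\cN$.
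\end{proof}

The last lemma will provide the second solution in $\bn$.

\begin{lem}\label{large}
Let $R=\infty$ and $(p,\la)\in\cE$. Then there are arbitrarily large $a$ with $c(a,p,\la)>0$.
\end{lem}

\begin{proof}
By Lemma \ref{Jpos}, $A>0$, that is, $\ka<\rho-\alpha$. Since $p>p_S$, we have $\alpha>b$ and $N-2-2b>0$. Hence $\gamma:=\rho-b-\ka$ and $\nu:=(\rho-b)^2-\ka^2$ are positive. As long as it is positive, $y=s^bu_a$ solves
\begin{equation}\label{yeq}
y''+2(\rho-b)\coth t\,y'+\nu y+s^{-2}\big(y^{p-1}-y_0^{p-1}\big)y=0 .
\end{equation}
We have $y\le as^b\ph$, and this bound tends to $0$ at $0$ and at $\infty$. So the zeros of $y-y_0$ lie in a compact subset of $(0,\infty)$, locally uniformly in $a$. If they were all simple for all large $a$, their number would be eventually constant, contrary to Lemma \ref{osc}. Thus for arbitrarily large $a$ there is $t_0$ with $y(t_0)=y_0$ and $y'(t_0)=0$. Fix such an $a$.

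By \eqref{yeq}, $y''(t_0)<0$. Let $(t_0,t_1)$ be the maximal interval on which $0<y<y_0$, and put
\begin{align*}
E&=\frac12s^2y'^2+\frac{y^{p+1}}{p+1}-\frac12y_0^{p-1}y^2+\frac\nu2s^2(y^2-y_0^2),\\
Z&=s^{2(\rho-b)}e^{-\gamma t}(y'+\gamma y).
\end{align*}
On $(t_0,t_1)$ we find
\begin{align*}
E'&=s\cosh t\,\left[-(N-2-2b)y'^2+\nu(y^2-y_0^2)\right]<0,\\
Z'&=s^{2(\rho-b)}e^{-\gamma t}y\left[s^{-2}(y_0^{p-1}-y^{p-1})+2\gamma(\rho-b)(\coth t-1)\right]>0.
\end{align*}
The first inequality prevents $y$ from returning to $y_0$. The second gives $Z\ge Z(t_0)>0$, so $e^{\gamma t}y$ increases and $y$ cannot vanish. Hence $t_1=\infty$ and $c\ge0$.

If $c=0$, then $u_a$ is fast. In that case $s^{2(\rho-b)}e^{-\gamma t}y\asymp1$ and $y'/y+\gamma\to-2\ka\le0$, which contradicts $Z\ge Z(t_0)>0$.
\end{proof}

\noindent{\bf Proof of Theorems \ref{T3} and \ref{T4}.}
Suppose that the set $\{\la:(p,\la)\in\cE\}$ is not empty. It is closed in $I$, and by Lemma \ref{Jpos} it lies above $\la_0(p)>0$. So it has a least element $\la_*(p)>\la_0(p)$. By Proposition \ref{mono}, $(p,\la)\in\cN$ for every $\la\in I$ with $\la>\la_*(p)$. On the other hand $(p,\la_*(p))\notin\cN$, because $\cN$ is open. Thus $c(\cdot,p,\la_*(p))\ge0$, and $\partial_ac=0$ at each of its zeros. By Lemma \ref{nonradial}, at every solution with $\la=\la_*(p)$ the kernel has dimension $N+1$ if $R=\infty$, and dimension $1$ if $R<\infty$.

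Let $R<\infty$. For $\la=\Lambda_R$ and $a=1$, the function $u_a$ changes sign in $(0,R)$ by Sturm comparison. This persists for slightly smaller $\la$, where therefore $c<0$. So $\la_*(p)$ is defined for all $p\in(p_S,p_{JL})$, and Theorem \ref{T4} follows.

Let $R=\infty$. The case $N=3$ is contained in Proposition \ref{nonex}, so let $N\ge4$. If $\frac{N(N-2)}4<\la<\rho^2$, then $c(\cdot,p_S,\la)$ has a zero by the existence theorem of \cite{MS}. This zero is simple by Theorem \ref{radial}. So $c(\cdot,p_S,\la)$ takes a negative value, and $(p,\la)\in\cN$ for all $p$ slightly larger than $p_S$. Since $\la_0(p_S)=\frac{N(N-2)}4$, it follows that
\[
\la_*(p)\to\tfrac{N(N-2)}4\qquad\text{as }p\downarrow p_S .
\]

Note that $\frac{N+1}{N-3}<p_{JL}$. By Propositions \ref{nonex} and \ref{mono}, the supercritical exponents for which \eqref{main} is solvable for some $\la$ are those with $(p,\rho^2)\in\cE$. They form an interval $(p_S,p_N]$ with $p_N<\frac{N+1}{N-3}$.

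If $p_S<p'<p\le p_N$, then $(p',\la_*(p))\in\cN$, so $\la_*(p')<\la_*(p)$. The function $\la_*$ is lower semicontinuous because $\cE$ is closed, and upper semicontinuous because $\cN$ is open. Moreover $\la_*(p_N)=\rho^2$, since otherwise $(p_N,\rho^2)\in\cN$ and $p_N$ would not be maximal. This proves the properties of $\la_*$, together with (i) and (ii).

Finally, let $\la_*(p)<\la\le\rho^2$. Then $c(\cdot,p,\la)$ is positive for small $a$ and negative at some $a$. By Lemma \ref{large}, it is positive again at some larger $a$. So it has at least two zeros. The corresponding solutions have different maxima, and hence are not related by an isometry. This proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{ADG} L. Almeida, L. Damascelli and Y. Ge, \emph{A few symmetry results for nonlinear elliptic PDE on noncompact manifolds}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 313--342.

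\bibitem{B} V. Badalucco, \emph{Existence and uniqueness of radial bound states with prescribed number of nodes for nonlinear dispersive equations on spherically symmetric manifolds}, arXiv:2610.13813.

\bibitem{BK} C. Bandle and Y. Kabeya, \emph{On the positive, ``radial'' solutions of a semilinear elliptic equation in $\mathbb H^N$}, Adv. Nonlinear Anal. 1 (2012), 1--25.

\bibitem{BGKM} M. Bhakta, D. Ganguly, D. Karmakar and S. Mazumdar, \emph{Sharp quantitative stability of Poincar\'e--Sobolev inequality in the hyperbolic space and applications to fast diffusion flows}, arXiv:2207.11024.

\bibitem{BGGV} M. Bonforte, F. Gazzola, G. Grillo and J. L. V\'azquez, \emph{Classification of radial solutions to the Emden--Fowler equation on the hyperbolic space}, Calc. Var. Partial Differential Equations 46 (2013), 375--401.

\bibitem{BuN} C. Budd and J. Norbury, \emph{Semilinear elliptic equations and supercritical growth}, J. Differential Equations 68 (1987), 169--197.

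\bibitem{FR} G. Fusco and C. Rocha, \emph{A permutation related to the dynamics of a scalar parabolic PDE}, J. Differential Equations 91 (1991), 111--137.

\bibitem{GS} D. Ganguly and K. Sandeep, \emph{Nondegeneracy of positive solutions of semilinear elliptic problems in the hyperbolic space}, Commun. Contemp. Math. 17 (2015), 1450019; arXiv:1304.3216.

\bibitem{GG} D. Goel and D. Gupta, \emph{Positive normalized solutions of the nonlinear Schr\"odinger equation on the hyperbolic space via the mass map}, arXiv:2612.05523.

\bibitem{GW} Z. Guo and J. Wei, \emph{Global solution branch and Morse index estimates of a semilinear elliptic equation with super-critical exponent}, Trans. Amer. Math. Soc. 363 (2011), 4777--4799.

\bibitem{Ha} P. Hartman, \emph{Ordinary Differential Equations}, Wiley, New York, 1964.

\bibitem{HJZ} X. Huang, Y. Jiang and C. Zhao, \emph{Qualitative analysis of positive radial singular solutions on hyperbolic space}, arXiv:2609.06113.

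\bibitem{JL} D. D. Joseph and T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. 49 (1973), 241--269.

\bibitem{KP} S. Kumaresan and J. Prajapat, \emph{Analogue of Gidas--Ni--Nirenberg result in hyperbolic space and sphere}, Rend. Istit. Mat. Univ. Trieste 30 (1998), 107--112.

\bibitem{KL} M. K. Kwong and Y. Li, \emph{Uniqueness of radial solutions of semilinear elliptic equations}, Trans. Amer. Math. Soc. 333 (1992), 339--363.

\bibitem{MS} G. Mancini and K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 635--671.

\bibitem{SW1} N. Shioji and K. Watanabe, \emph{A generalized Poho\v zaev identity and uniqueness of positive radial solutions of $\Delta u+g(r)u+h(r)u^p=0$}, J. Differential Equations 255 (2013), 4448--4475.

\bibitem{SW2} N. Shioji and K. Watanabe, \emph{Uniqueness and nondegeneracy of positive radial solutions of $\operatorname{div}(\rho\nabla u)+\rho(-gu+hu^p)=0$}, Calc. Var. Partial Differential Equations 55 (2016), Art. 32.

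\bibitem{ST} S. Stapelkamp, \emph{The Br\'ezis--Nirenberg problem on $\mathbb H^n$: existence and uniqueness of solutions}, in: Elliptic and Parabolic Problems (Rolduc/Gaeta, 2001), World Scientific, 2002, 283--290.

\end{thebibliography}

\end{document}
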